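\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,esint,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ev}[1]{\left\langle#1\right\rangle}
\newcommand{\LS}[1]{(\!(#1)\!)}
\newcommand{\PS}[1]{[\![#1]\!]}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\gl}{\mathfrak{gl}}
\renewcommand{\sp}{\mathfrak{sp}}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\Jac}{\mathsf J}
\newcommand{\pa}{\partial}
\newcommand{\tF}{\widetilde F}
\newcommand{\tth}{\widetilde\theta}
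\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Wit}{Wit}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The elliptic algebraic index]{Exact Semi-classical Approximation on Elliptic Curves and the Elliptic Algebraic Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We lift the universal algebraic index theorem from the circle to elliptic curves. For the full Lie algebra of inner derivations of the chiral Weyl algebra, coupled to chiral fermions, the partition function summed over all loops equals a twisted Witten class plus an explicit coboundary. This is an identity of cochains with modular coefficients, and it holds for connections that are not flat. Its limit at the cusp gives the index theorem of Gui, Li and Xu, also as an identity of cochains. As an application, we construct chiral Fedosov connections on symplectic manifolds under a condition on the first Pontryagin class, and compute their index.
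\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

An index theorem can be read as the statement that a path integral agrees with its Gaussian approximation. For maps from a circle to a symplectic manifold, Gui, Li and Xu \cite{GLX} made this reading into a proof. They summed the Feynman diagrams around constant maps to a Lie algebra cocycle $\widehat{\Tr}(1)$, and showed that
\begin{equation}\label{eq:GLX}
\widehat{\Tr}(1)=u^ne^{-R_3/u\hbar}\,\hat A(\sp_{2n})_u\,\Ch(\gl_r)_u
\quad\text{in } H^\bullet\big(\g,\h;\C\LS{\hbar}[u,u^{-1}]\big).
\end{equation}
Here $\g$ is a Lie algebra of matrices over the Weyl algebra. Formula \eqref{eq:GLX} is a universal form \cite{FT,BNT,FFS} of the algebraic index theorem of Fedosov \cite{Fed2} and Nest--Tsygan \cite{NT1}.

When the circle is replaced by an elliptic curve, Witten's work \cite{Wit} predicts that the $\hat A$-class is replaced by a modular class. For cotangent targets this is a theorem \cite{Cos,GGW,GL}. In that case the interaction is at most linear in the momenta, so a connected diagram has at most one loop. On a general symplectic target there are diagrams with any number of loops, and their integrals have to be regularized.

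\medskip
\noindent\textbf{Q}: Is the semi-classical approximation still exact on an elliptic curve when the target has no polarization? If it is, does the resulting index theorem contain \eqref{eq:GLX}?
\medskip

We answer both questions affirmatively. The introduction describes the argument and the result. Section \ref{sec:formal} gives the precise statements, and Section \ref{sec:QFT} constructs and computes the partition function.

\subsection{The localized theory on an elliptic curve}
We keep the three stages of \cite{GLX}. The main change is in the third.

\medskip
\noindent\textbf{(1) Local model}. The Weyl algebra is replaced by a vertex algebra $\V$ of $2n$ symplectic bosons and $r$ pairs of fermions. On an elliptic curve $E$ we twist the fermions by a nontrivial flat line bundle, labelled by a point $v\in E$. Only the bosons then have zero modes, and the expectation values of integrated observables are functions of these zero modes.

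\medskip
\noindent\textbf{(2) Gluing}. The local models are glued by the Lie algebra $\g_E=\V/T\V$, where $T$ is the translation operator. The interaction is a connection $\theta$ with values in $\g_E$. We allow all of $\g_E$, so a vertex may have any valency and any number of derivatives. The linear symmetries and the constants form a subalgebra $\h_E$.

\medskip
\noindent\textbf{(3) Exact semi-classical approximation}. In \cite{GLX} the connection is flat and one varies $\hbar$. We fix $\hbar$ and vary the connection. To do so we need a partition function for curved connections. Let $\psi$ be an odd constant translation of the target, and put
$$
Z(\theta)=\int d\psi\,\ev{\exp\big(F_{\theta+\psi}/\hbar\big)},
$$
where $F$ denotes curvature. The Bianchi identity and a Ward identity show that $Z(\theta)$ is closed for every $\theta$. We may therefore move $\theta$ along a straight line to its projection onto $\h_E$. At the end of the line the theory is Gaussian, and the line itself gives a primitive for everything else.

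\subsection{The elliptic index and its degeneration}
Let $\Theta$ be the universal flat connection, and let $R_1,R_2,R_3$ be the symplectic, general linear and central parts of the curvature of its projection. Our main result, Theorem \ref{thm:main}, gives
\begin{equation}\label{eq:intro}
Z_E(\Theta)=e^{R_3/\hbar}\,\Wit(R_1)\,\Ell(R_2)+\pa_{\mathrm{Lie}}\CS_E
\end{equation}
in the cochain complex of $(\g_E,\h_E)$. Here $\Wit$ is the Witten class, and $\Ell$ is the theta-function analogue of the Chern character. Remark \ref{rem:compare} compares the normalizations. This strengthens \eqref{eq:GLX} in three ways.
\begin{itemize}
\item It holds on every elliptic curve, and each of its terms has modular coefficients. Formula \eqref{eq:GLX} is one Fourier coefficient in $v$ of the limit at the cusp.
\item It is an equality of cochains, with a closed formula for $\CS$.
\item It extends to connections that are not flat, hence to the Weil algebra.
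\end{itemize}
The last two statements hold on the circle as well.

On the geometric side, let $\cE$ be a complex vector bundle on a symplectic manifold $M$, with $p_1(M)=2\ch_2(\cE)$ in de Rham cohomology. We construct a flat connection on the associated bundle of vertex algebras. If $M$ is compact, its flat sections carry a normalized trace, and
$$
\Tr(1)=\int_M e^{\omega/\hbar}\,\Wit(M)\,\Ell(\cE).
$$
Every symplectic manifold has such a bundle, namely its tangent bundle with a compatible complex structure.

The closest earlier result is due to Gui and Li \cite{GL}; see also \cite{Gui} and the survey \cite{Li2}. They construct a trace on the elliptic chiral homology of the $\beta\gamma$--$bc$ system, with values in the cochains of any Lie algebra of inner derivations. They evaluate it on the unit for an extension of the Lie algebra of formal vector fields, which is the cotangent case. To our knowledge the index has not been computed before for the full Lie algebra, or for a general symplectic target. Our expectation values are built as theirs are, from Wick's theorem and the regularized integrals of Li and Zhou \cite{LZ1,LZ2}. Our Ward identity is a form of the quantum master equation of \cite{GLL,GLX,Li1,GL}.

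In one dimension, the algebraic index theorem has been extended to higher cyclic cocycles \cite{PPT,Wil}, to discrete group actions \cite{GKN}, and to orbifolds; see \cite{LY} for the orbifold case in the framework of \cite{GLX}. We do not treat these extensions. The Weil algebra was used in algebraic index theory by Nest and Tsygan \cite{NT2}, and the formula for $Z(\theta)$ is modelled on the Thom form of Mathai and Quillen \cite{MQ}. The map that appears at the cusp is the map to Zhu's algebra \cite{Zhu}; van Ekeren and Heluani \cite{vEH} study the corresponding limit of the first chiral homology. The Pontryagin obstruction is known for chiral differential operators \cite{GMS}. For affine symplectic varieties, Butson and Nair \cite{BN} show that chiral quantization has one obstruction in $H^4$ at each order in $\hbar$, and they suggest looking for a construction in the style of Fedosov. In our smooth setting a grading leaves a single obstruction, which we compute.

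\medskip
\noindent\textbf{Conventions}. We write $(\omega^{ij})$ for the standard Poisson matrix of size $2n$ and $(\omega_{ij})$ for its inverse. Repeated indices are summed. Multilinear operations are extended to coefficients in a graded commutative algebra by multiplying the coefficients in order. Characteristic forms carry no factors of $2\pi i$.

For $\im\tau>0$ put
$$
\Lambda=2\pi i(\Z+\Z\tau),\quad E=\C/\Lambda,\quad q=e^{2\pi i\tau},\quad
\nu=\frac1{4\pi\im\tau},\quad t(z)=-\nu(z+\bar z).
$$
The area of $E$ is $\pi/\nu$, and $t(2\pi i(x+s\tau))=s$ for real $x,s$. Fix $v\in\C\setminus\Lambda$ and define
\begin{gather*}
\vartheta(z)=2\sinh\frac z2\prod_{k\ge1}\frac{(1-q^ke^z)(1-q^ke^{-z})}{(1-q^k)^2},\\
P(z)=\frac{\vartheta'(z)}{\vartheta(z)}+t(z),\qquad
S(z)=e^{t(v)z}\frac{\vartheta(z+v)}{\vartheta(z)\vartheta(v)}.
\end{gather*}
The function $P$ is odd and $\Lambda$-periodic, and $\bar\pa P=-\nu$ away from $\Lambda$. The function $S$ is meromorphic. Under translation by $\Lambda$ it has the same unitary multipliers as $e_v$, where $e_\lambda(z)=\exp\big(\nu(\lambda\bar z-\bar\lambda z)\big)$. At the origin
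\begin{equation}\label{eq:laurent}
\begin{aligned}
P(z)&=\frac1z-\nu\bar z-\sum_{k\ge1}\hat G_{2k}z^{2k-1},\\
S(z)&=\frac1z\exp\sum_{k\ge1}\Big(\pa^{k-1}P(v)\frac{z^k}{k!}+\hat G_{2k}\frac{z^{2k}}{2k}\Big).
\end{aligned}
\end{equation}
Here $\hat G_{2k}=\sum_{\lambda\in\Lambda\setminus0}\lambda^{-2k}$ for $k\geq2$, and $\hat G_2=\nu-E_2(\tau)/12$.

Let $\Jac$ be the algebra of functions of $(\tau,v)$ generated by the $\hat G_{2k}$ and the $\pa^{k-1}P(v)$, $k\ge1$. These generators transform as Jacobi forms of index zero and weights $2k$ and $k$. When $r=0$ we omit the second family, and $\Jac$ is the ring of almost holomorphic modular forms.

\section{Formal geometry and the elliptic algebraic index}\label{sec:formal}

\subsection{Weyl algebra and chiral Weyl algebra}\label{sec:algebras}
For each of the two worldsheets $\Sigma=S^1$ and $\Sigma=E$ we define a Lie algebra $\g_\Sigma$, a subalgebra $\h_\Sigma$, and an $\h_\Sigma$-equivariant $\C$-linear projection $\pr:\g_\Sigma\to\h_\Sigma$. We drop the subscript in statements that apply to both.

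\subsubsection{The circle}
Let $\W^+=\C\PS{y^1,\dots,y^{2n},\hbar}$, with the Moyal product defined by the operator $\exp(\frac\hbar2\omega^{ij}\pa_i\otimes\pa_j)$. As in \cite{GLX}, for $r\ge1$ let
$$
\g_{S^1}=\W^+\cdot\mathrm{Id}+\hbar\,\gl_r(\W^+),\qquad
[f,f']=\hbar^{-1}(f\star f'-f'\star f).
$$
Identify $\sp_{2n}$ with the quadratic forms in $y$, and put $\h_{S^1}=\sp_{2n}+\hbar\gl_r+\C\PS{\hbar}$. The projection keeps the constant and quadratic terms at order $\hbar^0$, the constant term at order $\hbar^1$, and the normalized trace of the constant term at higher orders.

\subsubsection{The elliptic curve}
Take even variables $y^i_k$ and odd variables $b^a_k,c^a_k$, where $1\le i\le 2n$, $1\le a\le r$ and $k\ge0$. We say that a variable with subscript $k$ carries $k$ derivatives, and we omit the subscript $0$. Each variable has weight $1$, and $\hbar$ has weight $2$. Let $\V$ be the completion, with respect to weight, of the span of those monomials in the variables and $\hbar$ that contain as many $b$'s as $c$'s. Let $T$ be the derivation that raises $k$ by one. Its kernel is $\C\PS{\hbar}$, and it commutes with $\pa_i=\pa/\pa y^i_0$.

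Let $K,L$ be functions, with $K$ odd. The \emph{$(K,L)$-contraction} of two variables placed at points $z,w$ is
\begin{align*}
y^i_k(z)\,y^j_l(w)&\mapsto\hbar\,\omega^{ij}\,\pa_z^k\pa_w^lK(z-w),\\
b^a_k(z)\,c^{a'}_l(w)&\mapsto\hbar\,\delta^{aa'}\pa_z^k\pa_w^lL(z-w).
\end{align*}
Koszul signs apply when variables are reordered, and all other pairs contract to zero. Contractions preserve weight, so the operations below extend to the completion.

For $f,f'\in\V$, define $f(z)f'$ as the sum over all sets of $(1/z,1/z)$-contractions between $f$ at $z$ and $f'$ at $0$, with $e^{zT}$ applied to the remaining variables of $f$. This is Wick's formula for the $\beta\gamma$--$bc$ vertex algebra \cite{Kac}. The coefficient $f_{(0)}f'$ of $z^{-1}$ is divisible by $\hbar$. As for any vertex algebra \cite{Bor,Kac},
$$
\g_E=\V/T\V,\qquad [f,f']=\hbar^{-1}f_{(0)}f',
$$
is a Lie algebra, and it acts on $\V$ by derivations. It does not depend on $\tau$ or $v$.

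For $X\in\gl_r$ put $J_X=X_{aa'}b^ac^{a'}$. The quadratic forms in $y$, the $J_X$ and the constants span a subalgebra
$$
\h_E=\sp_{2n}\oplus\gl_r\oplus\C\PS{\hbar}.
$$
It acts on $\V$ by infinitesimal linear substitutions of the variables. The projection keeps the monomials $y^iy^j$, $b^ac^{a'}$ and $\hbar^k$, and discards all others.

For both worldsheets, $\C\PS{\hbar}$ is central and
\begin{equation}\label{eq:ady}
[y^i,f]=\omega^{ij}\pa_jf .
\end{equation}
In particular $[y^i,X]$ is a linear form in $y$ for every $X\in\h$.

\subsection{Connections and characteristic classes}
Let $(\A,d)$ be a commutative differential graded algebra. A \emph{connection} is any element $\theta\in\A^1\otimes\g$, and its curvature is $F_\theta=d\theta+\frac12[\theta,\theta]$. Suppose that a subalgebra $\mathfrak k\subset\h$ acts on $\A$ by contractions $\iota_X$ and Lie derivatives $L_X=[d,\iota_X]$. We call $\theta$ \emph{principal} if
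$$
\iota_X\theta=X,\qquad L_X\theta=-[X,\theta]\qquad(X\in\mathfrak k).
$$
Then $\iota_XF_\theta=0$, and $\pr\theta$ is again principal. An element is \emph{basic} if all $\iota_X$ and $L_X$ annihilate it.

There are three main examples. The first is the algebra of forms on a principal bundle. There we require that, in each weight, a $\g$-valued form takes values in a finite-dimensional subspace. The second is the Weil algebra of $\g$, with its universal connection. The third is the Chevalley--Eilenberg algebra $(C^\bullet(\g),\pa_{\mathrm{Lie}})$, with the flat connection $\Theta=\mathrm{id}_\g$. In the last two, $\mathfrak k=\h$, and $\A\otimes\g$ is read as a space of $\g$-valued $\C$-multilinear maps. The basic subcomplex of $C^\bullet(\g)$ is $C^\bullet(\g,\h)$, and the curvature of $\pr\Theta$ is
$$
R(f,f')=[\pr f,\pr f']-\pr[f,f'].
$$

For $X_1\in\sp_{2n}$, acting on $\C^{2n}$, and for $X_2\in\gl_r$, define invariant power series
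\begin{align*}
\Wit(X_1)&=\exp\sum_{k\ge1}\frac{\hat G_{2k}}{4k}\tr X_1^{2k}
=e^{\frac\nu4\tr X_1^2}\,{\det}^{1/2}\frac{X_1}{\vartheta(X_1)},\\
\Ell(X_2)&=\exp\sum_{k\ge1}\frac{\pa^{k-1}P(v)}{k!}\tr X_2^k
=e^{t(v)\tr X_2-\frac\nu2\tr X_2^2}\det\frac{\vartheta(v+X_2)}{\vartheta(v)} .
\end{align*}
With $X_3\in\C\PS{\hbar}$, the \emph{index series} on $\h_\Sigma$ are
\begin{align*}
\chi_{S^1}(X_1+\hbar X_2+X_3)&=e^{X_3/\hbar}\,{\det}^{1/2}\Big(\frac{X_1/2}{\sinh(X_1/2)}\Big)\tr e^{X_2},\\
\chi_E(X_1+J_{X_2}+X_3)&=e^{X_3/\hbar}\,\Wit(X_1)\,\Ell(X_2).
\end{align*}
We write $R_1,R_2,R_3$ for the corresponding components of $R$.

\subsection{Chiral Fedosov connection}\label{sec:fedosov}
Let $(M,\omega)$ be a symplectic manifold of dimension $2n$, and let $\cE$ be a complex vector bundle of rank $r$. Their frames form a principal bundle $\mathcal P$ with the connected structure group $\mathrm{Sp}_{2n}(\R)\times\mathrm{GL}_r(\C)$. Let $\V_M$ and $\g_M$ be the associated bundles with fibres $\V$ and $\g_E$. Choose a torsion-free symplectic connection and a connection on $\cE$. Together they give a principal connection $A$ with values in $\h_E$, with covariant derivative $\nabla$ and curvature $F_A=R_M+J_{R_\cE}$.

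Write $\omega=\frac12\omega_{ij}e^ie^j$ in terms of the solder form. Put $\gamma_1=\omega_{ij}y^ie^j$ and $\delta=e^i\pa_i$. Then
$$
[\gamma_1,-]=-\delta,\qquad \tfrac12[\gamma_1,\gamma_1]=-\omega,\qquad
\nabla\gamma_1=0,\qquad \nabla\delta+\delta\nabla=0 .
$$

\begin{defn}
A \emph{chiral Fedosov connection} is a connection $\theta=A+\gamma_1+\sum_{w\ge3}\gamma_w$, with $\gamma_w\in\Omega^1(M,\g_M)$ of weight $w$, whose curvature is a scalar form $\omega_\hbar\in\Omega^2(M)\PS{\hbar}$.
\end{defn}

Such a connection induces a flat connection $D$ on $\V_M$. Its flat sections form a complete vertex algebra $\V_D$. By the formal Poincar\'e lemma, $\delta$ is exact on $\Omega^{>0}(M,\V_M)$. Fedosov's iteration \cite{Fed1} therefore identifies $\V_D$ with the sections of $\V_M$ that do not involve the $y^i_0$.

On $\g_M$ the operator $\delta$ is not exact, and this is the source of the anomaly. Let $o\in\Omega^p(M,\g_M)$ be $\delta$-closed, with $p\ge1$. Lift it to $\tilde o\in\Omega^p(M,\V_M)$ and write $\delta\tilde o=T\beta$. Then $T\delta\beta=0$, so
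$$
\kappa(o):=\delta\beta\in\Omega^{p+2}(M)\PS{\hbar}.
$$
Other choices change $\beta$ by a $\delta$-exact form and a scalar form, so $\kappa(o)$ is well defined.

\begin{lem}\label{lem:kappa}
The map $\kappa$ is onto, its kernel consists of the $\delta$-exact forms, and $\kappa(\nabla o)=d\kappa(o)$. It preserves the power of $\hbar$, and it depends only on the terms of $o$ with two variables and one derivative.
\end{lem}

\begin{proof}
Clearly $\kappa$ kills exact forms. If $\delta\beta=0$, write $\beta=\delta\xi$. Then $\tilde o-T\xi$ is $\delta$-closed, hence $\delta$-exact, and so $o$ is $\delta$-exact. Given a scalar form $H$ of degree $p+2$, solve $\delta\beta=H$ and then $\delta\tilde o=T\beta$; this proves surjectivity. Replacing $\tilde o$ by $\nabla\tilde o$ replaces $\beta$ by $-\nabla\beta$, and $-\delta\nabla\beta=d\kappa(o)$. The last assertion holds because each $\delta$ removes one variable and $T$ adds one derivative.
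\end{proof}

\begin{prop}\label{prop:fedosov}
Suppose that $\tr R_M^2-2\tr R_\cE^2$ is exact, that is, $p_1(M)=2\ch_2(\cE)$ in $H^4(M,\C)$. Then there is a chiral Fedosov connection with $\omega_\hbar=-\omega$.
\end{prop}

\begin{proof}
A term of the bracket with $k$ contractions raises both the power of $\hbar$ and the number of derivatives by $k-1$. So the monomials in which these two numbers agree span a subalgebra $\g^0\subset\g_E$. It is finite-dimensional in each weight. We look for $\gamma_w$ with values in $\g^0$.

The equation $F_\theta=-\omega$ holds in weights $0$ and $1$. In weight $w\ge2$ it reads $\delta\gamma_{w+1}=o_w$, where
$$
o_2=F_A,\qquad
o_w=\nabla\gamma_w+\frac12\sum_{\substack{k+l=w+2\\k,l\ge3}}[\gamma_k,\gamma_l]\quad(w\ge3).
$$
If the equation holds in weights less than $w$, the Bianchi identity gives $\delta o_w=0$. A monomial of $\g^0$ with two variables and one derivative has weight $4$. By Lemma \ref{lem:kappa}, the equation can therefore be solved whenever $w\ne4$.

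It remains to arrange $\kappa(o_4)=0$. First choose $\gamma_3$ and $\gamma_4$ free of $\hbar$ and of derivatives. For $f,f'$ without derivatives, write the double contractions in $f(z)f'$ as $\hbar^2z^{-2}\sum_s(e^{zT}f_s)f'_s$, where $f_s$ and $f'_s$ are second partial derivatives of $f$ and $f'$. Put
$$
B(f,f')=\sum_sf_sf'_s,\qquad B'(f,f')=\sum_s(Tf_s)f'_s .
$$
The part of $o_4$ seen by $\kappa$ is $\tilde o=\frac\hbar2B'(\gamma_3,\gamma_3)$. We have $\delta\gamma_3=F_A$, and the second partial derivatives of $F_A$ are scalar. Hence
$$
\delta\tilde o=\tfrac\hbar2\big(B'(F_A,\gamma_3)-B'(\gamma_3,F_A)\big)=-\tfrac\hbar2\,T\,B(\gamma_3,F_A).
$$
For $X=X_1+J_{X_2}$ the contraction rules give $B(X,X)=\tr X_2^2-\frac12\tr X_1^2$. Therefore
$$
\kappa(o_4)=-\tfrac\hbar2B(F_A,F_A)=\tfrac\hbar4\big(\tr R_M^2-2\tr R_\cE^2\big).
$$
By hypothesis this equals $-\hbar\,dH$ for some $3$-form $H$. Lemma \ref{lem:kappa} provides a $\delta$-closed $1$-form $\xi$ of weight $4$, with values in $\g^0$, such that $\kappa(\xi)=\hbar H$. Replace $\gamma_4$ by $\gamma_4+\xi$. The equation in weight $3$ is unchanged, and now $\kappa(o_4)=0$.
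\end{proof}

\subsection{Universal elliptic index theorem}
In Section \ref{sec:QFT} we attach to each connection a partition function $Z_\Sigma(\theta)$, which is a sum of Feynman integrals with any number of loops. To each pair of connections we attach a transgression $\CS_\Sigma(\theta_0,\theta_1)$, given by Feynman integrals of the same kind (Definition \ref{defn:Z}).

\begin{thm}[see Theorems \ref{thm:index} and \ref{thm:cusp}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item For $\Sigma=S^1$ or $E$, and for every connection $\theta$ with values in $\g_\Sigma$,
$$
Z_\Sigma(\theta)=\chi_\Sigma(F_{\pr\theta})+d\CS_\Sigma(\pr\theta,\theta).
$$
If $\theta$ is principal, then $Z_\Sigma(\theta)$ and $\CS_\Sigma(\pr\theta,\theta)$ are basic.
\item The Feynman integrals in $Z_E$ and $\CS_E$ lie in $\Jac$. In particular \eqref{eq:intro} holds in $C^\bullet(\g_E,\h_E;\Jac\LS{\hbar})$, and
$$
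Z_E(\Theta)=e^{R_3/\hbar}\,\Wit(R_1)\,\Ell(R_2)\quad\text{in }H^\bullet(\g_E,\h_E;\Jac\LS{\hbar}).
$$
\item For $0\le j\le r$ there is a homomorphism $\varpi_j$ from $\g_E$ to the Lie algebra $\g_{S^1}$ built on $\wedge^j\C^r$, and $\varpi_1$ is onto. For $v\in i\R\setminus2\pi i\Z$ and $\tau\to i\infty$ along the imaginary axis,
$$
(1-e^v)^rZ_E(\theta)\longrightarrow\sum_{j=0}^r(-e^v)^j\,Z_{S^1}(\varpi_j\theta).
$$
The same limit formula holds for $\CS$.
\end{enumerate}
\end{thm}

The cochain $Z_{S^1}(\Theta)$ is the universal index $\widehat{\Tr}(1)$ of \cite{GLX}. So \eqref{eq:GLX} is obtained from (1) by taking the circle, specializing to $\Theta$, and passing to cohomology. By (3) it also follows from the elliptic case. The geometric consequence is Theorem \ref{thm:geometric}.

\section{Chiral field theory and the algebraic index}\label{sec:QFT}

\subsection{Regularized integrals}
A function on $E^m$ has \emph{holomorphic poles} if it is locally a smooth function divided by a product of powers of the differences $z_\alpha-z_\beta$. We write $\fint_z$ for the principal value integral in the variable $z$, against the Haar measure of mass one. We write $\Res_{z=w}$ for the coefficient of $(z-w)^{-1}(\bar z-\bar w)^0$ in the expansion at $w$. We use two results of Li and Zhou \cite{LZ1}, which are also recalled in \cite[Section 2.1]{LZ2}.
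\begin{itemize}
\item (Stokes) If $\Phi$ has holomorphic poles, then
\begin{equation}\label{eq:stokes}
\fint_z\pa_z\Phi=0,\qquad \fint_z\pa_{\bar z}\Phi=-\nu\sum_w\Res_{z=w}\Phi .
\end{equation}
\item (Fubini) The function $\fint_z\Phi$ again has holomorphic poles, and the iterated integral $\fint_{E^m}\Phi$ does not depend on the order of integration.
\end{itemize}

Consider products of the functions $\pa^kP(z_\alpha-z_\beta)$ and $\pa^kS(z_\alpha-z_\beta)$, with $k\ge0$ and $1\le\alpha\neq\beta\le m$. Call such a product \emph{balanced} if, among its $S$-factors, each index occurs as often in the first position as in the second. Balanced products are functions on $E^m$ with holomorphic poles. Let $\cR_m$ be their span over $\Jac$, so that $\cR_1=\Jac$. The proof of the next lemma is the residue argument of \cite{LZ2}.

\begin{lem}\label{lem:closed}
For $m\geq2$, integration in one variable maps $\cR_m$ to $\cR_{m-1}$.
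\end{lem}

\begin{proof}
Let $W=P(z_1-z_m)$. The only factors that are not meromorphic in $z_1$ are the $\pm P(z_1-z_\alpha)$, and $P(z_1-z_\alpha)-W$ is meromorphic in $z_1$. So any $\Phi\in\cR_m$ can be written as $\sum_k\Phi_kW^k$, with $\Phi_k\in\cR_m$ meromorphic in $z_1$. The function $\Psi=\sum_k\Phi_kW^{k+1}/(k+1)$ satisfies $\pa_{\bar z_1}\Psi=-\nu\Phi$. By \eqref{eq:stokes},
\begin{equation}\label{eq:residue}
\fint_{z_1}\Phi=\sum_{\alpha\ge2}\Res_{z_1=z_\alpha}\Psi .
\end{equation}
To take the residue at $z_\alpha$, expand the factors joining $1$ and $\alpha$ by \eqref{eq:laurent}, and the others by Taylor's formula. The coefficients in \eqref{eq:laurent} that can contribute lie in $\Jac$, and merging two indices preserves balance.
\end{proof}

\subsection{Expectation values}
Let $p$ be the odd function on $\R/\Z$ with $p(t)=\frac12-t$ for $0<t<1$.

\begin{defn}
For $f_1,\dots,f_m\in\g_{S^1}$, placed at distinct points $t_\alpha\in\R/\Z$, let
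$$
\Phi(f_1,\dots,f_m)=\tr\exp\Big(\hbar\sum_{\alpha<\beta}p(t_\beta-t_\alpha)\,\omega^{ij}\pa_i^{(\alpha)}\pa_j^{(\beta)}\Big)(f_1\otimes\cdots\otimes f_m).
$$
Here $\tr$ multiplies the matrices, with commuting entries, in the cyclic order of the $t_\alpha$, and takes the trace. Let $\ev{f_1,\dots,f_m}_{S^1}$ be the integral of $\Phi$ over $(\R/\Z)^m$. For $m=0$ its value is $r$.
\end{defn}

\begin{defn}
For $f_1,\dots,f_m\in\V$, placed at distinct points $z_\alpha$, let $\Phi(f_1,\dots,f_m)$ be the sum over all sets of contractions, with the following rules.
\begin{itemize}
\item Variables at different points are contracted with $(P,S)$.
\item Variables at the same point are contracted with $(P-\frac1z,\,S-\frac1z)$. These functions are smooth at $0$.
\item An uncontracted $y^i_0$ becomes $y^i$. Every other uncontracted variable becomes $0$.
\end{itemize}
Let $\ev{f_1,\dots,f_m}_E=\fint_{E^m}\Phi(f_1,\dots,f_m)$. For $m=0$ its value is $1$.
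\end{defn}

Each $f_\alpha$ contains as many $b$'s as $c$'s, so the coefficients of $\Phi$ lie in $\cR_m$. By Lemma \ref{lem:closed},
\begin{equation}\label{eq:modular}
\ev{f_1,\dots,f_m}_E\in\Jac\PS{y,\hbar}.
\end{equation}

\begin{lem}\label{lem:local}
On the elliptic curve,
\begin{align}
\Phi(Tf_0,f_1,\dots,f_m)&=\pa_{z_0}\Phi(f_0,f_1,\dots,f_m),\label{eq:T}\\
\Res_{z_0=z_\alpha}\Phi(f_0,f_1,\dots,f_m)&=\Phi(f_1,\dots,{f_0}_{(0)}f_\alpha,\dots,f_m),\label{eq:OPE}\\
\pa_{\bar z_0}\Phi(f_0,f_1,\dots,f_m)&=-\nu\hbar\,\omega^{ij}\sum_{\alpha\ge1}\Phi(\pa_if_0,f_1,\dots,\pa_jf_\alpha,\dots,f_m).\label{eq:dbar}
\end{align}
\end{lem}

\begin{proof}
When $T$ acts on a variable contracted to another point, it differentiates that contraction in $z_0$. Its actions on the two ends of a contraction inside $f_0$ cancel, because $\pa_z+\pa_w$ kills functions of $z-w$. An uncontracted variable hit by $T$ becomes $0$. This proves \eqref{eq:T}.

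For \eqref{eq:OPE}, split each contraction between $f_0$ and $f_\alpha$ into its $(1/z,1/z)$ part and its smooth part. The first parts are the contractions in $f_0(z)f_\alpha$, with $z=z_0-z_\alpha$. Once these are chosen, the remaining factor is smooth in $z_0$ near $z_\alpha$, and only its holomorphic Taylor series enters the residue. By the argument for \eqref{eq:T}, this series is obtained by applying $e^{zT}$ to the remaining variables of $f_0$ and placing them at $z_\alpha$. The smooth parts then become contractions at a single point. So the expansion of the left side, with $\bar z$ set to $0$, is $\Phi(\dots,f_0(z)f_\alpha,\dots)$.

Finally, the only contraction that is not holomorphic in $z_0$ joins $y^i_0$ at $z_0$ to $y^j_0$ at another point. Its $\bar z_0$-derivative is $-\nu\hbar\omega^{ij}$, which gives \eqref{eq:dbar}.
\end{proof}

By \eqref{eq:T}, Stokes and Fubini, $\ev{-}_E$ is defined on $\g_E$. For both worldsheets, $\ev{-}$ is symmetric and $\C\PS{\hbar}$-multilinear. The proof of the index theorem uses it only through the next two propositions.

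\begin{prop}[Ward identities]\label{prop:ward}
Let $f_0,\dots,f_m\in\g$, and let $\ell$ be a $\C\PS{\hbar}$-linear combination of $1,y^1,\dots,y^{2n}$. Then
\begin{align}
\ev{\ell,f_1,\dots,f_m}&=\ell\,\ev{f_1,\dots,f_m},\label{eq:W1}\\
\sum_{\alpha=1}^m\ev{f_1,\dots,[f_0,f_\alpha],\dots,f_m}&=\omega^{ij}\pa_j\ev{\pa_if_0,f_1,\dots,f_m}.\label{eq:W2}
\end{align}
\end{prop}

\begin{proof}
If $\ell$ is contracted, integration over its position gives a factor $\int p$ or $\fint\pa^kP$. These vanish, by oddness and by \eqref{eq:stokes}. This proves \eqref{eq:W1}.

Contractions commute with $\pa_j$, and $\omega^{ij}\pa_j\pa_if_0=0$. So the right side of \eqref{eq:W2} equals
\begin{equation}\label{eq:rhs}
\omega^{ij}\sum_{\alpha\ge1}\ev{\pa_if_0,f_1,\dots,\pa_jf_\alpha,\dots,f_m}.
\end{equation}

On $E$, integrate \eqref{eq:dbar} in $z_0$. By \eqref{eq:stokes} and \eqref{eq:OPE}, the left side gives $-\nu\sum_\alpha\Phi(\dots,{f_0}_{(0)}f_\alpha,\dots)$. Integrating the other variables and dividing by $-\nu\hbar$ gives \eqref{eq:W2}.

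On $S^1$, the function $\Phi(f_0,\dots,f_m)$ is periodic and piecewise smooth in $t_0$. Since $p'=-1$, its $t_0$-derivative is $\hbar$ times the integrand of \eqref{eq:rhs}. Its limit as $t_0\to t_\alpha$ is $\Phi(\dots,f_0\star f_\alpha,\dots)$ from below and $\Phi(\dots,f_\alpha\star f_0,\dots)$ from above. The integral of the derivative is minus the sum of the jumps, which is $\hbar\sum_\alpha\Phi(\dots,[f_0,f_\alpha],\dots)$. Integrating the other variables again gives \eqref{eq:W2}.
\end{proof}

We write $\ev{e^{X}}=\sum_m\frac1{m!}\ev{X,\dots,X}$, with $m$ copies of $X$. We define $\ev{f,e^X}$ in the same way.

\begin{prop}[One-loop computation]\label{prop:gauss}
As power series in $X\in\h_\Sigma$,
$$
\ev{e^{X/\hbar}}_\Sigma\big|_{y=0}=\chi_\Sigma(X).
$$
\end{prop}

\begin{proof}
The central part contributes $e^{X_3/\hbar}$. All other vertices on $E$ have two legs, so at $y=0$ the connected diagrams are wheels. A bosonic wheel with $k$ vertices has $2k$ symmetries. A fermionic wheel has $k$ symmetries and the sign $(-1)^{k-1}$. The logarithm of the remaining factor is therefore
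\begin{equation}\label{eq:wheels}
\sum_{k\ge1}\frac{w_k(P)}{2k}\tr X_1^k+\sum_{k\ge1}\frac{(-1)^{k-1}w_k(S)}{k}\tr X_2^k ,
\end{equation}
where $w_1(K)=(K-1/z)(0)$, and $w_k(K)=\fint_{E^k}K(z_1-z_2)\cdots K(z_k-z_1)$ for $k\ge2$. Since $\tr X_1^k=0$ for odd $k$, it suffices to show that
$$
w_{2k}(P)=\hat G_{2k},\qquad w_k(S)=\frac{(-1)^{k-1}}{(k-1)!}\,\pa^{k-1}P(v).
$$

By \eqref{eq:laurent}, $w_1(S)=P(v)$. By \eqref{eq:residue}, $w_2(P)=-\fint P^2=-\frac13\Res_0P^3=\hat G_2$. The function $S(z)S(-z)$ is elliptic, has principal part $-z^{-2}$, and vanishes at $v$. So it equals $\pa P(z)-\pa P(v)$, and $w_2(S)=-\pa P(v)$.

Now let $k\ge3$. The functions $P$ and $S$ are locally in $L^s$ for all $s<2$. By Young's inequality the iterated integral converges absolutely, and it is the value at $0$ of the $k$-th convolution power, which is continuous. As distributions near $0$, we have $\bar\pa P=\pi\delta_0-\nu$ and $\bar\pa S=\pi\delta_0$. Also $\bar\pa e_\lambda=\nu\lambda e_\lambda$. Hence, for $\lambda\in\Lambda$,
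$$
P*1=0,\qquad P*e_\lambda=\frac{e_\lambda}\lambda\quad(\lambda\neq0),\qquad S*e_{\lambda+v}=\frac{e_{\lambda+v}}{\lambda+v}.
$$
The Fourier series of the convolution powers converge absolutely. They give $w_k(P)=\sum_{\lambda\ne0}\lambda^{-k}$ and $w_k(S)=\sum_\lambda(\lambda+v)^{-k}$. These are the required values, because $\pa^2P(v)=2\sum_\lambda(\lambda+v)^{-3}$.

On $S^1$, the vertices $\hbar X_2$ have no legs, and all other vertices are scalar. So the former contribute $\tr e^{X_2}$. The bosonic wheels contribute the first sum in \eqref{eq:wheels}, with $w_{2k}=\sum_{l\ne0}(2\pi il)^{-2k}$. By the product formula for $\sinh$, this sum is $\frac12\log\det\frac{X_1/2}{\sinh(X_1/2)}$.
\end{proof}

\subsection{The partition function}
Adjoin to $\A$ variables $\psi_1,\dots,\psi_{2n}$ of degree one, annihilated by $d$ and by all $\iota_X$. Put $\psi=\psi_iy^i$. For a connection $\theta$, let
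$$
\tth=\theta+\psi,\qquad
\tF_\theta=F_{\theta+\psi}=F_\theta+[\psi,\theta]+\tfrac12[\psi,\psi].
$$
By \eqref{eq:ady}, $[\psi,\theta]=\psi_i\omega^{ij}\pa_j\theta$ and $[\psi,\psi]=\omega^{ij}\psi_i\psi_j$. It follows that
\begin{equation}\label{eq:dpsi}
\frac{\pa\tF_\theta}{\pa\psi_j}=\omega^{ji}\pa_i\tth .
\end{equation}
Let $\int_{BV}$ be the operation that sets $y=0$ and takes the coefficient of $\psi_1\cdots\psi_{2n}$, multiplied by the constant $\pm\hbar^n$ for which $\int_{BV}e^{[\psi,\psi]/2\hbar}=1$.

\begin{defn}\label{defn:Z}
The \emph{partition function} and the \emph{transgression} are
$$
Z(\theta)=\int_{BV}\ev{e^{\tF_\theta/\hbar}},\qquad
\CS(\theta_0,\theta_1)=\frac1\hbar\int_0^1ds\int_{BV}\ev{\theta_1-\theta_0,\,e^{\tF_{\theta_s}/\hbar}},
$$
where $\theta_s=\theta_0+s(\theta_1-\theta_0)$.
\end{defn}

Since $\tF_\theta$ has total degree two, only one term of each exponential contributes in a given degree of $\A$. Each component of $Z$ and $\CS$ is thus a Laurent series in $\hbar$.

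\begin{rem}\label{rem:compare}
Put $dy^j=\psi_i\omega^{ij}$. Then $[\psi,\theta]=dy^j\pa_j\theta$ is the vertex written $d_{2n}\theta$ in \cite{GLX}. Integration against $e^{[\psi,\psi]/2\hbar}$ contracts $dy^idy^j$ to $\hbar\omega^{ij}$, so it is the Berezin map $\sigma\circ e^{\hbar\iota_\Pi}$ of \cite{GLX}. As $F_\Theta=0$, we find that $Z_{S^1}(\Theta)$ is $\widehat{\Tr}(1)$ at $u=1$. To restore $u$, multiply the component of degree $2k$ by $u^{n-k}$.

Two signs are fixed here. The sign of the propagator $p$ is chosen so that Moyal products and matrix products occur in the same order. The class called $R_3$ in \eqref{eq:GLX} has leading term $\omega^{ij}\pa_if(0)\pa_jf'(0)$, and is the negative of our $R_3$.
\end{rem}

\begin{thm}\label{thm:QME}
For every connection $\theta$,
$$
\Big(d-\hbar\frac{\pa}{\pa y^j}\frac{\pa}{\pa\psi_j}\Big)\ev{e^{\tF_\theta/\hbar}}=0 .
$$
Consequently $dZ(\theta)=0$. If $\theta$ is principal, then $Z(\theta)$ is basic.
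\end{thm}

\begin{proof}
Write $\tF=\tF_\theta$. We use in turn the Bianchi identity $d\tF=-[\tth,\tF]$, the Ward identity \eqref{eq:W2}, and \eqref{eq:dpsi}:
\begin{align*}
d\ev{e^{\tF/\hbar}}
&=-\frac1\hbar\ev{[\tth,\tF],\,e^{\tF/\hbar}}
=-\omega^{ij}\pa_j\ev{\pa_i\tth,\,e^{\tF/\hbar}}\\
&=\pa_j\ev{\frac{\pa\tF}{\pa\psi_j},\,e^{\tF/\hbar}}
=\hbar\,\pa_j\frac{\pa}{\pa\psi_j}\ev{e^{\tF/\hbar}} .
\end{align*}
The map $\int_{BV}$ commutes with $d$ and kills $\psi$-derivatives, so $dZ(\theta)=0$.

If $\theta$ is principal and $X\in\mathfrak k$, then $\iota_X\tF=-[\psi,X]$ is linear in $y$. By \eqref{eq:W1},
$$
\iota_X\ev{e^{\tF/\hbar}}=-\hbar^{-1}[\psi,X]\ev{e^{\tF/\hbar}},
$$
and this vanishes at $y=0$. So $\iota_XZ(\theta)=0$. Since $Z(\theta)$ is closed, it is basic.
\end{proof}

\subsection{Transgression and index}

\begin{thm}\label{thm:index}
Let $\theta_1$ be any connection, and let $\theta_0$ be a connection with values in $\h$. Then
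$$
Z(\theta_1)=\chi(F_{\theta_0})+d\CS(\theta_0,\theta_1).
$$
If both connections are principal, then $\CS(\theta_0,\theta_1)$ is basic.
\end{thm}

\begin{proof}
View $\theta_s$ as a connection over $\A[s,ds]$. Its curvature is $F_{\theta_s}+ds\,(\theta_1-\theta_0)$, so its partition function is
$$
Z(\theta_s)+\frac{ds}\hbar\int_{BV}\ev{\theta_1-\theta_0,\,e^{\tF_{\theta_s}/\hbar}} .
$$
This element is closed by Theorem \ref{thm:QME}. Take the coefficient of $ds$ in its differential and integrate over $[0,1]$. The result is
$$
Z(\theta_1)-Z(\theta_0)=d\CS(\theta_0,\theta_1).
$$
If $\theta_0$ and $\theta_1$ are principal, so is $\theta_s$. Theorem \ref{thm:QME} then shows that $\CS(\theta_0,\theta_1)$ is basic.

Because $\theta_0$ takes values in $\h$, the element $[\psi,\theta_0]$ is linear in $y$. By \eqref{eq:W1},
$$
\ev{e^{\tF_{\theta_0}/\hbar}}=e^{[\psi,\theta_0]/\hbar}\,e^{[\psi,\psi]/2\hbar}\ev{e^{F_{\theta_0}/\hbar}} .
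$$
At $y=0$ the first factor is $1$, and the last is $\chi(F_{\theta_0})$ by Proposition \ref{prop:gauss}. Hence $Z(\theta_0)=\chi(F_{\theta_0})$.
\end{proof}

Taking $\theta_0=\pr\theta_1$ proves Theorem \ref{thm:main}(1). Together with \eqref{eq:modular}, it proves Theorem \ref{thm:main}(2).

\begin{rem}
For a flat connection, every factor of $\theta$ in $Z(\theta)$ comes with a factor of $\psi$. So $Z(\Theta)$ vanishes in degrees above $2n$. In the Weil algebra there is no such truncation: the restriction of $Z$ to $\h$ is the entire series $\chi$.
\end{rem}

\subsection{Degeneration to the circle}
In this subsection $v\in i\R\setminus2\pi i\Z$, and limits are taken as $\tau\to i\infty$ along the imaginary axis. We write $z_\alpha=2\pi i(x_\alpha+t_\alpha\tau)$.

On the strip $|t(z)|\le\frac12$, the product formula for $\vartheta$ shows that the smooth functions
\begin{equation}\label{eq:limits}
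P(z)-\tfrac12\coth\tfrac z2-t(z)\qquad\text{and}\qquad S(z)-\tfrac12\coth\tfrac z2-\tfrac12\coth\tfrac v2
\end{equation}
tend to zero uniformly, with all their derivatives. In particular the elements of $\Jac$ have limits. Fix the $x_\alpha$, and fix distinct $t_\alpha\in(0,1)$. Using also the periodicity of $P$ and the relation $S(z+2\pi i\tau)=e^{-v}S(z)$, we get
\begin{equation}\label{eq:limits2}
\begin{aligned}
P(z_\alpha-z_\beta)&\to p(t_\beta-t_\alpha),\\
S(z_\alpha-z_\beta)&\to\tfrac12\operatorname{sgn}(t_\beta-t_\alpha)+\tfrac12\coth\tfrac v2 .
\end{aligned}
\end{equation}
All their derivatives of positive order tend to $0$. So every $\Phi\in\cR_m$ has a pointwise limit $\Phi^\infty(t_1,\dots,t_m)$.

\begin{lem}\label{lem:limit}
For $\Phi\in\cR_m$ we have $\fint_{E^m}\Phi\to\int_{[0,1]^m}\Phi^\infty\,dt$.
\end{lem}

\begin{proof}
The case $m=1$ is clear. By Lemma \ref{lem:closed} and induction, it suffices to show that $(\fint_{z_1}\Phi)^\infty=\int_0^1\Phi^\infty dt_1$ for $m\geq2$.

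Fix $x_\alpha$ and distinct $t_\alpha$ for $\alpha\ge2$. The distances between these points tend to infinity. By \eqref{eq:limits}, on the unit disc around $z_\alpha$ we have $\Phi=(z_1-z_\alpha)^{-N}g$, where $N$ is fixed and each derivative of $g$ is bounded uniformly in $\tau$. So the principal value over the disc, against Lebesgue measure, is bounded. Our measure is $\nu/\pi$ times Lebesgue measure and $\nu\to0$, so the discs contribute nothing in the limit. Outside the discs, $\Phi$ is uniformly bounded. Dominated convergence in $(x_1,t_1)\in[0,1]^2$ finishes the proof.
\end{proof}

Let $Q(z)=\frac12\coth\frac z2-\frac1z$. For $f\in\V$, define $\varpi(f)$ by summing over all sets of $(Q,Q)$-contractions inside $f$, and then setting to zero the variables that carry derivatives. The result is a series in $y,b,c,\hbar$. We multiply such series by the Moyal--Clifford product $\star$. It contracts $y^i\otimes y^j$ to $\frac\hbar2\omega^{ij}$, and it contracts both $b^a\otimes c^{a'}$ and $c^{a'}\otimes b^a$ to $\frac\hbar2\delta^{aa'}$.

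Let $b^a$ act on $\wedge^\bullet\C^r$ by exterior multiplication, and $c^a$ by $\hbar$ times interior multiplication. Monomials act by antisymmetrized products. This represents the Clifford product. Then $\varpi(f)$ preserves each $\wedge^j\C^r$, and we let $\varpi_j(f)$ be the resulting matrix over $\W^+$. It is scalar modulo $\hbar$.

\begin{lem}
Each $\varpi_j$ induces a Lie algebra homomorphism $\g_E\to\g_{S^1}$, which fixes $1$ and the $y^i$. For $r\geq 1$, the map $\varpi_1$ sends $\g_E$ onto $\g_{S^1}$ and $\h_E$ onto $\h_{S^1}$.
\end{lem}

\begin{proof}
The argument for \eqref{eq:T} gives $\varpi(Tf)=0$. Place $f$ at $z$ and $f'$ at $0$. Contract between them with $(\frac12\coth\frac z2,\frac12\coth\frac z2)$, contract inside each with $(Q,Q)$, and set to zero the remaining variables that carry derivatives. In each weight the result is a polynomial in $\coth\frac z2$. The argument for \eqref{eq:OPE} shows that its residue at $0$ is $\varpi(f_{(0)}f')$. It tends to $\varpi f\star\varpi f'$ as $\operatorname{Re}z\to+\infty$, and to $\varpi f'\star\varpi f$ as $\operatorname{Re}z\to-\infty$. The residue theorem on $\C/2\pi i\Z$ gives
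$$
\varpi(f_{(0)}f')=\varpi f\star\varpi f'-\varpi f'\star\varpi f .
$$
Since $Q(0)=0$, for $g\in\W^+$ we have $\varpi_j(g)=g$ and $\varpi_1(gJ_X)=\hbar g\,(X-\frac12\tr X)$. This proves the remaining assertions.
\end{proof}

\begin{thm}\label{thm:cusp}
For $f_1,\dots,f_m\in\g_E$,
$$
(1-e^v)^r\ev{f_1,\dots,f_m}_E\longrightarrow\sum_{j=0}^r(-e^v)^j\ev{\varpi_jf_1,\dots,\varpi_jf_m}_{S^1},
$$
coefficient by coefficient in $y$ and $\hbar$. The same limit formula holds for $Z$ and for $\CS$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:limit}, it suffices to identify the pointwise limit of $\Phi(f_1,\dots,f_m)$. By \eqref{eq:limits}, contractions at one point tend to $(Q,Q+\frac12\coth\frac v2)$-contractions. Contractions between different points are given by \eqref{eq:limits2}, and involve only variables without derivatives. The limit therefore consists of four operations.
\begin{itemize}
\item The $(Q,Q)$-contractions replace each $f_\alpha$ by $\varpi f_\alpha$.
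\item The contractions with $p$ are those of the circle.
\item The contractions with $\frac12\operatorname{sgn}$ form the Clifford product, in the order of increasing $t_\alpha$.
\item Any remaining pair $b^ac^{a'}$, at one point or at two, is contracted to $\frac\hbar2\coth\frac v2\,\delta^{aa'}$, and uncontracted fermions become $0$.
\end{itemize}
We claim that the last operation is the functional $(1-e^v)^{-r}\sum_j(-e^v)^j\tr_{\wedge^j\C^r}$ on the Clifford algebra. Both functionals are products over the index $a$, so we may take $r=1$. Both send $1$ to $1$, and $b$ and $c$ to $0$. The monomial $bc$ acts by $-\frac\hbar2$ on $\wedge^0$ and by $\frac\hbar2$ on $\wedge^1$, so both send it to $\frac\hbar2\coth\frac v2$. This proves the claim and the first assertion.

The $\varpi_j$ are homomorphisms that fix the $y^i$, so $\varpi_j\tF_\theta=\tF_{\varpi_j\theta}$. The statements for $Z$ and $\CS$ follow from Definition \ref{defn:Z}.
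\end{proof}

This completes the proof of Theorem \ref{thm:main}. To deduce the identity on the circle from the elliptic one, lift $\Theta$ and $\pr\Theta$ along a linear section of $\varpi_1$ that sends $\h_{S^1}$ into $\h_E$. The lift of $\Theta$ need not be flat, but Theorem \ref{thm:index} does not require flatness. Multiply the elliptic identity by $(1-e^v)^r$, pass to the limit, and take the coefficient of $-e^v$.

\subsection{Descent to symplectic manifolds}
We return to the setting of Section \ref{sec:fedosov}, with $M$ compact. Basic forms on $\mathcal P$ are forms on $M$.

\begin{defn}
Let $\theta$ be a chiral Fedosov connection with curvature $\omega_\hbar$. Its \emph{elliptic trace} $\Tr:\V_D\to\Jac\LS{\hbar}$ is
$$
\Tr(f)=\int_Me^{-\omega_\hbar/\hbar}\int_{BV}\ev{f,\,e^{\tF_\theta/\hbar}}_E .
$$
\end{defn}

The proof below shows that the integrand is basic.

\begin{prop}
For $f,f'\in\V_D$ we have $\Tr(Tf)=0$ and $\Tr(f_{(0)}f')=0$. Let $f^\circ\in C^\infty(M)$ be the component of $f$ of weight zero. Then
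$$
\Tr(f)=\frac1{\hbar^n}\Big(\int_Mf^\circ\,\frac{\omega^n}{n!}+O(\hbar)\Big).
$$
\end{prop}

\begin{proof}
The first identity holds because $\ev{-}_E$ is defined on $\g_E$. For the second, adjoin to $\Omega^\bullet(\mathcal P)$ variables $\epsilon,\epsilon'$ of degree one, together with their differentials. The connection $\theta'=\theta+\epsilon f+\epsilon'f'$ is principal. Since $f$ and $f'$ are flat,
$$
F_{\theta'}=\omega_\hbar+d\epsilon\,f+d\epsilon'f'+\epsilon\epsilon'[f,f'].
$$
By Theorem \ref{thm:QME}, $e^{-\omega_\hbar/\hbar}Z(\theta')$ is closed and basic. Its coefficient of $d\epsilon$ is $\hbar^{-1}$ times the integrand of $\Tr(f)$.

By \eqref{eq:W1}, the factor $e^{-\omega_\hbar/\hbar}$ removes $\omega_\hbar$ from the exponent. Forms of positive degree on $\mathcal P$ then occur only in $[\psi,\theta]$. So a term of degree $2n$ on $M$ uses up all the $\psi_i$, and $[\psi,\epsilon f+\epsilon'f']$ does not contribute to it. The component of degree two of $\int_Me^{-\omega_\hbar/\hbar}Z(\theta')$ is therefore
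$$
\hbar^{-1}\big(d\epsilon\,\Tr f+d\epsilon'\,\Tr f'+\epsilon\epsilon'\,\Tr[f,f']\big).
$$
This element is closed and $d(\epsilon\epsilon')\ne0$, so $\Tr[f,f']=0$.

The leading power of $\hbar$ in $\Tr(f)$ comes from the diagram with no contractions. In it, $f$ is replaced by $f^\circ$ and $\theta$ by $\gamma_1$. We have
$$
[\psi,\gamma_1]+\tfrac12[\psi,\psi]=\tfrac12[\psi+\gamma_1,\psi+\gamma_1]+\omega .
$$
The Berezin integral is translation invariant, so this diagram gives $\int_Mf^\circ e^{\omega/\hbar}$.
\end{proof}

\begin{thm}\label{thm:geometric}
Let $(M,\omega)$ be a compact symplectic manifold, and let $\cE$ be a complex vector bundle on $M$. For every chiral Fedosov connection with curvature $\omega_\hbar$,
$$
\Tr(1)=\int_Me^{-\omega_\hbar/\hbar}\,\Wit(R_M)\,\Ell(R_\cE).
$$
If $p_1(M)=2\ch_2(\cE)$ in $H^4(M,\C)$, then such a connection exists with $\omega_\hbar=-\omega$, and its index is
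$$
\Tr(1)=\int_Me^{\omega/\hbar+t(v)\tr R_\cE}\;{\det}^{1/2}\frac{R_M}{\vartheta(R_M)}\;\det\frac{\vartheta(v+R_\cE)}{\vartheta(v)} .
$$
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:index} on $\mathcal P$ with $\theta_0=A$ and $\theta_1=\theta$. It gives the identity of forms on $M$
$$
Z_E(\theta)=\Wit(R_M)\Ell(R_\cE)+d\CS_E(A,\theta).
$$
The form $\omega_\hbar$ is closed by the Bianchi identity. Multiplying by $e^{-\omega_\hbar/\hbar}$ and integrating gives the first formula. Existence is Proposition \ref{prop:fedosov}. Under its hypothesis, the factor $\exp\frac\nu4(\tr R_M^2-2\tr R_\cE^2)$ is cohomologous to $1$, which gives the second formula.
\end{proof}

For $\cE=0$ and $p_1(M)=0$, the coefficient of $\hbar^0$ in this index is the Witten genus of $M$. For an arbitrary compact symplectic manifold, take $\cE=TM$ with a compatible complex structure and Chern roots $x_1,\dots,x_n$. The hypothesis then holds automatically, and the index is the two-variable elliptic genus twisted by $e^{\omega/\hbar+t(v)c_1(M)}$:
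$$
\Tr(1)=\int_Me^{\omega/\hbar+t(v)c_1(M)}\prod_{j=1}^n\frac{x_j\,\vartheta(v+x_j)}{\vartheta(x_j)\,\vartheta(v)} .
$$

\end{document}
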